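\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\heading}[1]{\refstepcounter{subsection}\medskip\noindent{\bf\thesubsection\ #1.}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sX}{\mathscr{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lift}{Lift}

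\begin{document}

\begin{center}
{\bf\LARGE Fixed point stacks by bounding degrees}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{14cm}
{\small {\bf Abstract.} We give a short proof of Romagny's theorem on the algebraicity and smoothness of fixed point stacks. The key case is the representability of $\Hom(\GG_m,H)$ for an affine group scheme $H$ which need not be flat, and we settle it by writing down affine open charts. The method shows that $\sX^G\to\sX$ is representable by schemes for all the groups considered. Smoothness is proved for affine linearly reductive groups. The original statement also allowed non-affine ones, such as abelian varieties, and we show that it is false in that generality.}
\end{minipage}
\end{center}

\section{Introduction}

\heading{Context and motivation}
Let a group $G$ act on an algebraic stack $\sX$. To make an object of $\sX$ into a fixed point is to split the homomorphism from its stabilizer to $G$. The algebraicity of the fixed point stack $\sX^G$ is therefore a question about homomorphisms into groups which are seldom flat. Romagny~\cite{Ro22} answered it when $G$ is built from reductive and proper groups. His proof goes through cyclotomic expansions, Grothendieck's eight conditions for unramified functors, the presentation of reductive groups by generators and relations, functors of monomorphisms and of subgroups, and the purity theory of Raynaud and Gruson. Our aim is a proof which uses none of these, and no general representability criterion.

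\heading{Main results}
We work over an arbitrary scheme $S$. Reductive group schemes have connected fibres. By a {\em reductive-proper series} of an $S$-group algebraic space $G$ we mean a chain $1=G_0\subset\dots\subset G_n=G$, with each term normal in the next, such that each $G_i/G_{i-1}$ is reductive or is proper, flat and finitely presented. A flat, separated, finitely presented group scheme is {\em linearly reductive} if taking invariants is exact on equivariant quasi-coherent modules, and stays so after base change. (The last clause is automatic if $S$ is quasi-separated, see \cite{Alp13}.)

\begin{theorem}\label{main}
Consider an action of a flat, finitely presented $S$-group algebraic space $G$ on an algebraic $S$-stack $\sX$ whose diagonal is affine and finitely presented.
\begin{enumerate}
\item[\rm(1)] If $G$ has a reductive-proper series, then $\sX^G\to\sX$ is representable by schemes, separated and locally of finite presentation. In particular $\sX^G$ is algebraic.
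\item[\rm(2)] If $\sX$ is smooth over $S$, and $G$ is affine and linearly reductive, then $\sX^G$ is an algebraic stack smooth over $S$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{Ro22} (Theorems~4.1.4 and~4.3.6 there), with two differences. Item~(1) is stronger, since representability by schemes was obtained there only for reductive $G$. In item~(2) we have added the word ``affine'', because {\em the statement is false without it}. Every nonzero abelian variety over an algebraically closed field gives a counterexample (\ref{counterexample}), although abelian schemes are expressly allowed in \cite{Ro22}. In fact, for every non-affine $G$ as in~(1), the conclusion of~(2) fails for some geometric fibre of $G$ (\ref{sharp}).

For a homomorphism $\pi:E\to G$, let $\Sec(E/G)$ be the functor which sends an $S$-scheme $T$ to the set of homomorphisms $G_T\to E_T$ that are sections of $\pi_T$. Item~(1) comes from the next result.

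\begin{theorem}\label{sections}
Let $G$ have a reductive-proper series, and let $E\to G$ be an affine, finitely presented homomorphism of $S$-group algebraic spaces. Then $\Sec(E/G)$ is a scheme, ind-quasi-affine and locally of finite presentation over $S$. In particular this holds for $\Hom(G,H)=\Sec((G\times H)/G)$ whenever $H$ is affine and finitely presented.
\end{theorem}

\heading{Main ideas of the proofs}
A homomorphism $f:\GG_m\to H$ is a finite list of Laurent polynomials. Let $J_n$ be the ideal generated by their coefficients in degrees outside $[-n,n]$. The equation $J_n=0$ defines an affine scheme, but this is a closed subfunctor of $\Hom(\GG_m,H)$ and we need open ones. The relation $f(zw)=f(z)f(w)$ gives
\[
J_{Cn}\subset J_n^2
\]
for a constant $C$. We deduce that for large $N$, the ideal $J_N$ is idempotent near the locus $J_n=0$. It then cuts out an open subfunctor, which is the desired chart.

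For a reductive group, a bound for the degrees along finitely many cocharacters gives a bound on the whole big cell. For an extension, one needs a certain normalizer to be closed. This comes for free, because it is the stabilizer of a point in the separated scheme provided by the induction hypothesis. Smoothness is a computation with two Hochschild cocycles.

\heading{Comments on related work}
For $G$ reductive and $H$ smooth and affine, the representability of $\Hom(G,H)$ is due to Grothendieck and Demazure (\cite{SGA3}, XI.4.2 and XXIV.7.2.3). Over a field, see Brion~\cite{Bri21}, and Furter and Kraft~\cite{FK18}, who view $\Hom(G,H)$ as an ind-variety. The noetherian argument which ends the proof of Lemma~\ref{uniform} is that of \cite{SGA3}, IX.7.2, also used in \cite{Ro22}.

Cotner~\cite{Co23} simplified the passage from tori to reductive groups by means of the open cell and of rational homomorphisms. We borrow these two tools, and also the use of ind-quasi-affine morphisms for descent, found there and in \cite{BCT22}. Over a general base his theorem assumes $H$ smooth, takes the case of tori from \cite{SGA3}, and relies on purity. Here a degree bound replaces purity.

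From \cite{Ro22} we keep the description of $\sX^G$ by sections of the stabilizer, the quotient of a normalizer in the d\'evissage, and the two successive obstructions in the proof of smoothness. Another road to algebraicity goes through mapping stacks out of $BG$, see \cite{HLP23}, \cite{AHR}, \cite{AHL23}. It rests on coherent completeness, Tannaka duality and Artin's criteria. To our knowledge, the new points here are the charts of Section~\ref{sec-Gm}, the arguments which remove purity and functors of subgroups, and the counterexamples.

\heading{Organization of the paper}
Section~\ref{sec-Gm} treats $\GG_m$. Theorem~\ref{sections} is proved in Section~\ref{sec-groups}, and Theorem~\ref{main} in Section~\ref{sec-stacks}, which ends with the counterexamples.

\section{Homomorphisms from the multiplicative group}\label{sec-Gm}

\subsection{Statement and first reductions}\label{reductions}

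A morphism of schemes is {\em ind-quasi-affine} if, in the preimage of any affine open, all quasi-compact opens are quasi-affine (\cite{SP}, Tag~0AP6). For brevity, call a morphism of fppf sheaves {\em good} if it is representable by schemes, ind-quasi-affine and locally of finite presentation.

Affine, finitely presented morphisms are good. Good morphisms are separated, and are stable under base change and composition, because this is so for quasi-affine morphisms. Goodness is also \'etale local on the target. Indeed, a sheaf over an affine scheme which is \'etale locally good is an algebraic space, and its quasi-compact opens are quasi-affine schemes by descent.

For finitely presented groups, the functors $\Hom$ and $\Sec$ commute with filtered colimits of rings. Hence the affine morphisms between them which appear below are automatically of finite presentation (\cite{EGA}, IV$_3$.8.14.2).

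\begin{theorem}\label{Gm}
If $H$ is an affine, finitely presented $S$-group scheme, then $\Hom(\GG_m,H)\to S$ is good.
\end{theorem}

Locally on $S$, the group $H$ comes from a finitely generated $\ZZ$-algebra. So we may assume that $S=\Spec(R)$ with $R$ noetherian. Put $M=\Hom(\GG_m,H)$. Choose generators $x_1,\dots,x_m$ of the $R$-algebra $\cO(H)$, and write their comultiplications as
\[
\Delta(x_i)=\sum_{j=1}^r a_{ij}\otimes b_{ij}.
\]
Fix $C\ge1$ such that all $a_{ij}$ and $b_{ij}$ are polynomials of degree $\le C$ in $x_1,\dots,x_m$.

\subsection{Bounds on degrees}

Let $A$ be an $R$-algebra and $f\in M(A)$. For $a\in\cO(H)$ write $f^*(a)=\sum_{d\in\ZZ}f_d(a)z^d\in A[z^{\pm1}]$. Comparing the coefficients of $z^dw^e$ in $x_i(f(z)f(w))=x_i(f(zw))$, we get
\begin{equation}\label{orth}
\sum_j f_d(a_{ij})\,f_e(b_{ij})=
\begin{cases} f_d(x_i)&\text{if }d=e,\\ 0&\text{if }d\ne e.\end{cases}
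\end{equation}
For $n\ge1$ define the ideal
\[
J_n(f)=\big(f_d(x_i)\ ;\ 1\le i\le m,\ |d|>n\big)\subset A.
\]
These ideals are finitely generated and commute with base change. They decrease with $n$ and vanish for large $n$. Let $M_n\subset M$ be the subfunctor where $J_n(f)=0$. Its points are the $m$-tuples of Laurent polynomials with exponents in $[-n,n]$ which satisfy the equations of $H$ and the identity $f(z)f(w)=f(zw)$. Thus $M_n$ is a closed subscheme of the affine space with coordinates $f_d(x_i)$, $|d|\le n$.

\begin{lemma}\label{square}
For all $f$ and $n$ we have $J_{Cn}(f)\subset J_n(f)^2$.
\end{lemma}

\begin{proof}
Modulo $J_n(f)$ the $f^*(x_i)$ have exponents in $[-n,n]$, so the $f^*(a_{ij})$ and $f^*(b_{ij})$ have exponents in $[-Cn,Cn]$. For $|d|>Cn$, both $f_d(a_{ij})$ and $f_d(b_{ij})$ therefore lie in $J_n(f)$. Now apply \eqref{orth} with $e=d$.
\end{proof}

\begin{lemma}\label{uniform}
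For each $n$ there is $N\ge n$ such that, for all $A$ and all $f\in M(A)$ with $J_n(f)$ nilpotent, we have $J_N(f)=0$.
\end{lemma}

\begin{proof}
For $k\ge1$, iterating Lemma~\ref{square} gives $J_{C^kn}(f)\subset J_n(f)^k$. So the subfunctor of $M$ where $J_n(f)^k=0$ is a closed subscheme $\Spec(A_k)$ of $M_{C^kn}$. Let $f^{(k)}\in M(A_k)$ be its universal point. For $k\le l$ we have $A_k=A_l/J_n(f^{(l)})^k$. In other words the $A_k$ form an adic system of noetherian rings, and the limit $\hat A=\lim A_k$ of such a system is noetherian (\cite{EGA}, $0_{\rm I}$.7.2.7 and 7.2.8). The elements $\hat f_d(a)=(f^{(k)}_d(a))_k$ of $\hat A$ satisfy \eqref{orth}.

Consider the vectors $v_d=(\hat f_d(a_{ij}))_{i,j}\in\hat A^{mr}$ for $d\in\ZZ$. Since $\hat A$ is noetherian, there is $N\ge n$ such that all of them are linear combinations of those with $|d|\le N$. Let $|e|>N$ and fix $i$. By \eqref{orth}, the linear form
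\[
v\longmapsto\sum_j v_{ij}\,\hat f_e(b_{ij})
\]
vanishes on $v_d$ for $|d|\le N$. It therefore vanishes on $v_e$, where its value is $\hat f_e(x_i)$. Thus $J_N(f^{(k)})=0$ for all $k$. Finally, any $f$ with $J_n(f)$ nilpotent is a pullback of some $f^{(k)}$.
\end{proof}

\subsection{Representability using affine charts}

\begin{proof}[Proof of Theorem~\ref{Gm}]
Fix $n$ and take $N$ as in Lemma~\ref{uniform}. Write $M_{CN}=\Spec(B)$, with universal point $\varphi$. The lemma, applied over the rings $B/J_n(\varphi)^k$, shows that $J_N(\varphi)\subset\bigcap_kJ_n(\varphi)^k$. By Krull's intersection theorem there is $u\in1+J_n(\varphi)$ with $uJ_N(\varphi)=0$.

Express $u$ as a polynomial over $R$ in the coordinates $\varphi_d(x_i)$. For any $f\in M(A)$, let $u(f)\in A$ be the same polynomial in the $f_d(x_i)$. This defines a function on all of $M$, equal to $1$ on $M_n$. Modulo $J_{CN}(f)$ the point $f$ is a pullback of $\varphi$. Together with Lemma~\ref{square} this gives
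\begin{equation}\label{idem}
u(f)\,J_N(f)\subset J_{CN}(f)\subset J_N(f)^2.
\end{equation}

Let $U_n$ be the principal open subscheme of $M_N$ where $u$ is invertible. It is affine of finite type over $R$ and contains $M_n$. We claim that it is open in $M$. Its preimage under $f:\Spec(A)\to M$ is the closed subscheme of $\Spec(A[1/u(f)])$ defined by $J_N(f)$. By \eqref{idem}, this finitely generated ideal of $A[1/u(f)]$ equals its square. So it is generated by an idempotent, and the claim follows.

Every morphism from a quasi-compact scheme to $M$ factors through some $M_n$, hence through some $U_n$. Thus the Zariski sheaf $M$ is covered by the affine open subfunctors $U_n$, and it is a scheme locally of finite type over $R$. For the same reason each quasi-compact open of $M$ lies in some $U_n$, so it is quasi-affine.
\end{proof}

\section{Sections over a group with reductive and proper factors}\label{sec-groups}

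Let us say that a flat, finitely presented $S$-group algebraic space $G$ has {\em property} $(*)$ if $\Sec(E/G_{S'})\to S'$ is good for every $S$-scheme $S'$ and every affine, finitely presented homomorphism $E\to G_{S'}$. We check $(*)$ for reductive groups, for proper groups, and for extensions. The hypotheses are stable under base change, so in each proof we may take $S'=S$.

\subsection{Reductive groups}

The following fact is classical (see \cite{SGA3}, XVIII, \S~2).

\begin{lemma}\label{rational}
Let $G,H$ be $S$-group schemes, with $G$ smooth with connected fibres. Let $\Omega\subset G$ be an open subscheme which meets every fibre, and let $W=\{(g,g')\in\Omega\times\Omega\ ;\ gg'\in\Omega\}$. A morphism $h:\Omega\to H$ such that $h(gg')=h(g)h(g')$ on $W$ extends uniquely to a homomorphism $G\to H$.
\end{lemma}

\begin{proof}
The fibres of $G$ are geometrically irreducible. So for finitely many $g_j\in G(T)$, the open subscheme $\bigcap g_j^{-1}\Omega_T$ is smooth and surjective over $T$. Hence, fppf locally on $T$, there is a point $z$ with all $g_jz$ in $\Omega$.

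For a point $g$ of $G$, choose locally $z$ with $z,gz\in\Omega$. We have no choice but to set $f(g)=h(gz)h(z)^{-1}$. If $z'$ is another such point, choose $w$ with $w,gw,z^{-1}w,z'^{-1}w\in\Omega$. Then $h(gw)=h(gz)h(z^{-1}w)$ and $h(w)=h(z)h(z^{-1}w)$, so $z$ and $w$ give the same value. So do $z'$ and $w$. By descent we obtain a morphism $f:G\to H$, which extends $h$. If $z,g'z,gg'z\in\Omega$, then
\[
f(g)f(g')=h(gg'z)h(g'z)^{-1}\,h(g'z)h(z)^{-1}=f(gg').\qedhere
\]
\end{proof}

\begin{proposition}\label{reductive}
Let $G$ be reductive. Then $\Hom(G,H)\to S$ is good for every affine, finitely presented $S$-group scheme $H$, and $G$ has property $(*)$.
\end{proposition}

\begin{proof}
The second assertion follows from the first. Indeed $E$ is affine and finitely presented over $S$, and $\Sec(E/G)$ is the fibre of $\Hom(G,E)\to\Hom(G,G)$ over the identity. It is closed in $\Hom(G,E)$ because $\Hom(G,G)$ is separated.

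The first assertion is \'etale local, so we may assume that $S$ is affine and $G$ is split. We then have the following data (\cite{Con14}, \S~5.1).
\begin{itemize}
\item A split maximal torus $T$, with a basis $\lambda_1,\dots,\lambda_s$ of cocharacters.
\item For each root $\alpha$, a coroot $\alpha^\vee:\GG_m\to T$ and a homomorphism $u_\alpha:\GG_a\to G$, such that $\alpha^\vee(z)u_\alpha(y)\alpha^\vee(z)^{-1}=u_\alpha(z^2y)$.
\item The big cell $\Omega\supset T$, an open subscheme of $G$ whose points are written uniquely as
\[
\prod_{\alpha<0}u_\alpha(y_\alpha)\cdot\prod_j\lambda_j(t_j)\cdot\prod_{\alpha>0}u_\alpha(y_\alpha)
\]
for a fixed ordering of the roots. Thus $\cO(\Omega)=\cO(S)[y_\alpha,t_j^{\pm1}]$.
\end{itemize}
Let $\Lambda$ be the finite set formed by the $\lambda_j$ and the coroots. By Theorem~\ref{Gm}, it suffices to show that
\[
\Hom(G,H)\longrightarrow\Hom(\GG_m,H)^\Lambda,\qquad f\longmapsto(f\circ\lambda)_{\lambda\in\Lambda}
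\]
is affine. After an affine base change, we are given cocharacters $(\varphi_\lambda)_{\lambda\in\Lambda}$ of $H$ over $S$, and we must show that the functor $F$ of homomorphisms $f$ with $f\circ\lambda=\varphi_\lambda$ for all $\lambda$ is an affine scheme. Let $x_1,\dots,x_m$ generate $\cO(H)$.

\smallskip\noindent{\em Step 1: the degrees are bounded on $\Omega$.}
Define $c_\alpha:\GG_m\times H\to H$ by $c_\alpha(z,\eta)=\varphi_{\alpha^\vee}(z)\,\eta\,\varphi_{\alpha^\vee}(z)^{-1}$. Choose $n$ such that all the $c_\alpha^*(x_i)\in\cO(H)[z^{\pm1}]$ have exponents in $[-n,n]$. For any $\cO(S)$-algebra $A$ and any $f\in F(A)$ we have
\[
f(u_\alpha(z^2))=c_\alpha\big(z,f(u_\alpha(1))\big).
\]
Hence the polynomials $x_i(f(u_\alpha(y)))\in A[y]$ have degree $\le n$. Now $f_{|\Omega}$ is the ordered product of the $f(u_\alpha(y_\alpha))$ and the $\varphi_{\lambda_j}(t_j)$, and multiplication in $H$ is given by fixed polynomials. So there is a finite set $\Sigma$ of monomials in $y_\alpha,t_j^{\pm1}$, independent of $A$ and $f$, whose span contains all the $x_i\circ f_{|\Omega}$.

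\smallskip\noindent{\em Step 2: the remaining conditions are closed.}
The morphisms $h:\Omega\to H$ with all $x_i\circ h$ in the span of $\Sigma$ form a closed subscheme $P$ of an affine space. By Step~1 and Lemma~\ref{rational}, restriction to $\Omega$ identifies $F$ with the subfunctor of $P$ defined by
\[
\text{(a) } h\circ\lambda=\varphi_\lambda\text{ for all }\lambda\in\Lambda,\qquad
\text{(b) } h(gg')=h(g)h(g')\text{ on }W.
\]
Condition (a) is closed, by comparison of coefficients. For (b), note that the complement of $W$ in the affine scheme $\Omega\times\Omega$ is disjoint from the section $(1,1)$. So there is $\delta\in\cO(\Omega\times\Omega)$ with $D(\delta)\subset W$ and $\delta(1,1)=1$. The coefficients of the Laurent polynomial $\delta$ generate the unit ideal, so $\delta$ is a nonzerodivisor after every base change (McCoy's theorem). Hence (b) can be tested on $D(\delta)$. There, for the universal $h$, we can write
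\[
x_i(h(gg'))-x_i(h(g)h(g'))=q_i/\delta^k
\]
where $q_i$ is a Laurent polynomial over $\cO(P)$. Condition (b) is the vanishing of the coefficients of the $q_i$. Thus $F$ is closed in $P$.
\end{proof}

\subsection{Proper groups}

We use a standard consequence of cohomology and base change (\cite{Ha14}, Theorem~D, or \cite{SP}, Tag~08K6). {\em If $Y\to S$ is a proper, flat, finitely presented algebraic space and $\cF$ is a quasi-coherent $\cO_Y$-module, then the functor $V(\cF):T\mapsto\Hom(\cF_T,\cO_{Y_T})$ is a scheme affine over $S$.}

\begin{proposition}\label{proper}
A proper, flat, finitely presented group algebraic space $G$ has property $(*)$. More precisely, $\Sec(E/G)$ is affine over $S$.
\end{proposition}

\begin{proof}
Let $Y$ be as above and let $Z=\Spec_Y(\cA)$ be affine over $Y$. Sections of $Z\to Y$ are the linear maps $\cA\to\cO_Y$ which respect the product and the unit. So their functor $\Res_{Y/S}(Z)$ is the equalizer of two morphisms $V(\cA)\rightrightarrows V(\cA\otimes\cA)\times V(\cO_Y)$, and it is affine over $S$. Let $\mu$ be the multiplication of $G$. Then $\Sec(E/G)$ is the equalizer of the two morphisms
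\[
\Res_{G/S}(E)\rightrightarrows\Res_{G\times G/S}(\mu^*E)
\]
which send $\sigma$ to $(g,g')\mapsto\sigma(gg')$ and to $(g,g')\mapsto\sigma(g)\sigma(g')$. Hence it is affine over $S$ too.
\end{proof}

\subsection{Extensions}

\begin{proposition}\label{extension}
Suppose that $G$ is an extension of $Q$ by $N$. If $N$ and $Q$ have property $(*)$, so does~$G$.
\end{proposition}

\begin{proof}
Let $\pi:E\to G$ be affine and finitely presented. By assumption $Y=\Sec(\pi^{-1}(N)/N)$ is good over $S$, so it suffices to show that the restriction map $\Sec(E/G)\to Y$ is good. After base change we are given $s\in Y(S)$, and we must show that the functor $F$ of sections extending $s$ is good over $S$.

The group $E$ acts on $Y$ by $(e\cdot s')(n)=e\,s'(\pi(e)^{-1}n\,\pi(e))\,e^{-1}$. The stabilizer of $s$ is
\[
K=\{e\in E\ ;\ e\,s(n)\,e^{-1}=s(\pi(e)\,n\,\pi(e)^{-1})\text{ for all }n\in N\}.
\]
Since $Y$ is separated and locally of finite presentation, $K\to E$ is a finitely presented closed immersion. So $K\to G$ is affine and finitely presented. The formula shows that $s(N)$ is a normal subgroup of $K$, and that every section in $F$ takes values in $K$.

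Let $E'=K/s(N)$ be the quotient sheaf, with its induced homomorphism to $Q$. The homomorphism
\[
K\longrightarrow E'\times_QG
\]
is a morphism of $N$-torsors over $E'$, hence an isomorphism. By descent along $G\to Q$, it follows that $E'\to Q$ is representable, affine and finitely presented. The isomorphism sends $s(n)$ to $(1,n)$. So the sections of $K\to G$ extending $s$ are the homomorphisms $G\to E'$ over $Q$ which kill $N$. That is, $F=\Sec(E'/Q)$, which is good by the assumption on $Q$.
\end{proof}

Theorem~\ref{sections} follows from \ref{reductive}, \ref{proper} and \ref{extension} by induction on the length of the series.

\section{Fixed point stacks}\label{sec-stacks}

\subsection{Algebraicity}

As usual we take the action to be strict \cite{Ro05}. An object of $\sX^G(T)$ is an object $x\in\sX(T)$ together with isomorphisms $\alpha_g:gx\to x$, functorial in the point $g$ of $G_T$, such that $\alpha_{gh}=\alpha_g\circ g\alpha_h$.

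\begin{proof}[Proof of Theorem~\ref{main}(1)]
For $x\in\sX(T)$, let $E_x$ be the sheaf of pairs $(g,\alpha)$ with $g\in G_T$ and $\alpha:gx\to x$. It is a group for the law $(g,\alpha)(h,\beta)=(gh,\alpha\circ g\beta)$. The projection $E_x\to G_T$ is a base change of the diagonal of $\sX$, so it is affine and finitely presented. By the definitions,
\begin{equation}\label{fibre}
\sX^G\times_{\sX}T=\Sec(E_x/G_T).
\end{equation}
By Theorem~\ref{sections} this is a scheme, separated and locally of finite presentation over $T$. Being representable over an algebraic stack, $\sX^G$ is algebraic.
\end{proof}

\subsection{Smoothness}

Let $R'\to R$ be a surjection of rings whose kernel $I$ has square zero. Let $\sX$ be a smooth algebraic stack over $R'$, and $x\in\sX(R)$. For a flat $R'$-algebra $B$, put $\bar B=B/IB$, and let $\Lift(B)$ be the groupoid of pairs $(y,\iota)$ with $y\in\sX(B)$ and $\iota:y_{\bar B}\to x_{\bar B}$ an isomorphism. We need the basic facts of deformation theory (see \cite{SP}, Tag~0DP0, and the sections ``Infinitesimal deformations'' of the chapters {\em Artin's Axioms} and {\em More on Morphisms of Stacks}).
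\begin{enumerate}
\item[(i)] The groupoid $\Lift(R')$ is nonempty. Conversely, an algebraic stack locally of finite presentation is smooth if it has this property for all $R'\to R$ and $x$.
\item[(ii)] There are $R$-modules $P=T_x(I)$ and $K=\mathrm{Inf}_x(I)$ such that the isomorphism classes of $\Lift(B)$ form a torsor under $P\otimes_{R'}B$, and the automorphism group of each object is canonically $K\otimes_{R'}B$. These modules and identifications are functorial in $B$, and with respect to isomorphisms of the pair $(\sX_B,x_{\bar B})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Item~(1) shows that $\sX^G$ is algebraic and locally of finite presentation as soon as $G$ has a reductive-proper series. This is assumed tacitly in \cite{Ro22}, and it is in fact automatic. Indeed, by \cite{AHR}, \S~9, an affine linearly reductive group scheme is an extension of a finite flat group scheme by a smooth linearly reductive one with connected fibres, and the latter is reductive.

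It remains to lift a fixed point $(x,\alpha)\in\sX^G(R)$ to $R'$. We may assume $S=\Spec(R')$. For $B$ flat over $R'$, the group $G(B)$ acts on the pair $(\sX_B,x_{\bar B})$ through the $(g,\alpha_g)$. So it acts on $\Lift(B)$, by
\[
g\cdot(y,\iota)=(gy,\ \alpha_g\circ g\iota),
\]
and it acts linearly and compatibly on $P\otimes B$ and $K\otimes B$. As $G$ is affine and flat, we may take $B=\cO(G^i)$, and $P$ and $K$ become $G$-modules. For such a group, Hochschild cohomology is the derived functor of invariants (\cite{Ja03}, I.4.16). Hence $H^1(G,P)=H^2(G,K)=0$. Below, $g$ and $h$ stand for universal points of $G$.

Pick $y\in\Lift(R')$, with class $[y]$. The element $c(g)=g[y]-[y]$ of $P\otimes\cO(G)$ satisfies $c(gh)=c(g)+gc(h)$. So $c(g)=p-gp$ for some $p\in P$. Replacing $y$ by a lift of class $[y]+p$, we get $c=0$. There is then an isomorphism $\beta_g:gy\to y$ in $\Lift(\cO(G))$.

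Define $\kappa\in K\otimes\cO(G^2)$ by $\beta_g\circ g\beta_h=\kappa(g,h)\circ\beta_{gh}$. Computing $\beta_g\circ g\beta_h\circ gh\beta_l$ in two ways gives
\[
\kappa(g,h)+\kappa(gh,l)=g\kappa(h,l)+\kappa(g,hl).
\]
So $\kappa(g,h)=b(g)+gb(h)-b(gh)$ for some $b\in K\otimes\cO(G)$. Replacing $\beta_g$ by $(-b(g))\circ\beta_g$, we get $\kappa=0$, and $(y,\beta)$ is an object of $\sX^G(R')$. Since $\beta_g$ is a morphism of lifts, $\iota$ identifies the reduction of $(y,\beta)$ with $(x,\alpha)$.
\end{proof}

\subsection{Failure of smoothness for non-affine groups}

When $G$ is not affine, exactness of invariants does not force quasi-coherent modules on $BG$ to have trivial $H^2$. The proof of \cite{Ro22}, Theorem~4.3.6 relies on this vanishing, and the conclusion can indeed fail.

\begin{example}\label{counterexample}
({\em A smooth stack with non-reduced fixed points under an abelian variety.})
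Let $A\ne0$ be an abelian variety over an algebraically closed field $k$. All its representations are trivial, so it is linearly reductive. Extensions of $A$ by $\GG_a$ are classified by the class of the underlying torsor in $H^1(A,\cO_A)\ne0$ (\cite{Se59}, VII, \S~17). Choose one with class $\xi\ne0$. Over the line $D=\Spec(k[t])$, push it out along multiplication by $t^2$ on $\GG_a$, to get
\[
0\longrightarrow\GG_{a,D}\longrightarrow E\longrightarrow A_D\longrightarrow0.
\]
Let $\sX=[A_D/E]$, where $E$ acts by translations through $A_D$, and let $A$ act on $\sX$ by translations. The zero section $x:D\to\sX$ identifies $\sX$ with $B\GG_a\times D$. So $\sX$ is smooth over $k$, with affine and finitely presented diagonal, and $x$ is a smooth cover.

The stabilizer $E_x$ is $E$. By \eqref{fibre}, the scheme $\Sec(E/A_D)$ is therefore a smooth cover of $\sX^A$. If $E$ splits over a $k[t]$-algebra $B$, then $\xi\otimes t^2=0$ in $H^1(A,\cO_A)\otimes_kB$, so $t^2=0$ in $B$. Conversely, if $t^2=0$ in $B$ then $E_B$ splits, and does so uniquely because $\Hom(A_B,\GG_{a,B})=0$. Thus
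\[
\Sec(E/A_D)=\Spec\big(k[t]/(t^2)\big),
\]
and $\sX^A$ is not reduced.
\end{example}

\begin{remark}\label{sharp}
({\em The restriction to affine groups is sharp.})
Suppose that $G$ has a reductive-proper series and is not affine over $S$. Then some proper factor is not finite, so some geometric fibre of $G$ is not affine. Replace $G$ by this fibre, over $k$. We show that the example extends to $G$.

Put $G'=G^0_{\rm red}$. By Chevalley's theorem, $G'$ is an extension of an abelian variety $A\ne0$ by a smooth connected affine group $L$. This $L$ is reductive. Otherwise, let $i$ be minimal such that $G_i$ contains the unipotent radical of $L$. The image of this radical in $G_i/G_{i-1}$ is nontrivial, smooth, connected, unipotent and normalized by $(G_i)^0_{\rm red}$. That is impossible in a proper group and in a reductive group.

Hence $H^1(BL,\cO)=\Hom(L,\GG_a)=0$. By the Leray spectral sequence, $H^2(BA,\cO)$ injects into $H^2(BG',\cO)$. The former group is nonzero, because $A$ has a nonsplit extension by $\GG_a$. The latter is $H^2(BG,V)$ for the finite-dimensional representation $V=\cO(G/G')$, because $BG'\to BG$ is finite. Choose $\xi\ne0$ in $H^2(BG,V)$, let $E$ be the extension of $G_D$ by $V_D$ with class $t^2\xi$, and let $G$ act on $\sX=[G_D/E]\simeq BV\times D$ by left translations. As above, $E$ splits over $B$ if and only if $t^2=0$ in $B$. So $t$ is a nonzero nilpotent function on $\Sec(E/G_D)$, and $\sX^G$ is not smooth.
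\end{remark}

\end{document}
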